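\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The Li--Wang Problem on K\"ahler Manifolds]
{A Solution of the Li--Wang Problem for the $p$-Laplacian on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
On a compact K\"ahler manifold with lower bounds on the holomorphic
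sectional and orthogonal Ricci curvatures, the first non-zero
eigenvalue of the $p$-Laplacian is shown to be at least that of the
one-dimensional model of Li and Wang, for every $1<p<\infty$. This
settles the case $p>2$, left open by Li and Wang and by Wang and
Zhang. Their question of sharpness, which was open even for the
Laplacian, is also answered. The bound is always optimal among
manifolds with strictly convex boundary. Among closed manifolds of
complex dimension at least two, it is optimal exactly when the lower
bound on the orthogonal Ricci curvature is zero. The inequality is
obtained by reducing the problem to geodesics and pairing points at
which the Pr\"ufer phase has the same modulus. The method also applies
to quaternion-K\"ahler manifolds and gives an $L^p$ form of the
fundamental gap inequality.
\end{abstract}

\maketitle

\section{Introduction}

The question treated here descends from the estimate of Zhong and Yang
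\cite{ZY} for the first eigenvalue of a compact manifold with
non-negative Ricci curvature. Under an arbitrary lower Ricci bound,
the optimal estimate in terms of the diameter is an eigenvalue of a
one-dimensional model. This follows from the work of Kr\"oger
\cite{Kroger}, Chen and Wang \cite{CW}, and Bakry and Qian \cite{BQ},
and Andrews and Clutterbuck gave a short proof based on moduli of
continuity \cite{AC13}. Valtorta \cite{Valtorta} and Naber and
Valtorta \cite{NV} carried the comparison over to the $p$-Laplacian;
see also \cite{CM}. In 2021, Li and Wang found a finer model for
K\"ahler manifolds \cite{LW}.

All manifolds below are connected. For a compact Riemannian manifold
$M$ and $1<p<\infty$, the first non-zero eigenvalue of
$\Delta_pf=\dv(|\nabla f|^{p-2}\nabla f)$, with the Neumann condition
if there is a boundary, is
\begin{equation}\label{eq:lambda}
\lambda_p(M):=\inf\left\{
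\frac{\int_M|\nabla f|^p}{\int_M|f|^p}:
f\not\equiv0,\ \int_M|f|^{p-2}f=0\right\}.
\end{equation}
The infimum is the same over $C^1(M)$ and over $W^{1,p}(M)$. Suppose
that $M$ is K\"ahler, with complex structure $J$ and complex dimension
$m$. For a unit vector $X$, the holomorphic sectional curvature
$\Hol(X)$ is the curvature of the plane spanned by $X$ and $JX$, and
the orthogonal Ricci curvature is $\Ric^\perp(X):=\Ric(X,X)-\Hol(X)$.
The curvature hypothesis is
\begin{equation}\label{eq:curvature}
\Hol\geq4\kappa_1,\quad \Ric^\perp\geq2(m-1)\kappa_2,
\end{equation}
where $\kappa_1,\kappa_2\in\mathbb R$. When $m=1$ the second condition
is empty, and we agree that $\kappa_2=0$.

Let $c_\kappa$ solve $c''+\kappa c=0$ with $c(0)=1$ and $c'(0)=0$, and
put $T_\kappa:=-c_\kappa'/c_\kappa$. Call $D>0$ \emph{permitted} if
$c_{4\kappa_1}$ and $c_{\kappa_2}$ are positive on $[0,D/2)$. By the
second-variation arguments of Tsukamoto \cite{Tsukamoto} and of Ni and
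Zheng \cite{NZ}, the diameter of a compact manifold satisfying
\eqref{eq:curvature}, with empty or convex boundary, is permitted. For
a function $T$ on $[0,D/2)$, set
\begin{equation}\label{eq:model}
w(t):=\exp\left(-\int_0^tT\right),\quad
\Lambda_p(T,D):=\inf_\phi
\frac{\int_0^{D/2}|\phi'|^pw}{\int_0^{D/2}|\phi|^pw},
\end{equation}
where $\phi$ ranges over the non-zero Lipschitz functions with
$\phi(0)=0$. The model of Li and Wang corresponds to
\begin{equation}\label{eq:kahler-T}
T=T_{4\kappa_1}+2(m-1)T_{\kappa_2},\quad
w=c_{4\kappa_1}c_{\kappa_2}^{2m-2}.
\end{equation}
In this case $\Lambda_p(T,D)$ is the first non-zero Neumann eigenvalue
of
$$
(|\phi'|^{p-2}\phi')'-T|\phi'|^{p-2}\phi'=-\Lambda|\phi|^{p-2}\phi
$$
on $(-D/2,D/2)$; see Remark~\ref{rem:convex}.

Li and Wang proved that $\lambda_2(M)\geq\Lambda_2(T,D)$, and Wang and
Zhang extended this to $1<p\leq2$ \cite{WZ}. The latter proof uses the
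convexity of $s\mapsto s^{1/(p-1)}$, which is lost for $p>2$. Li and
Wang had already recorded this range as open. They also noted that
their bound is sharp when $\kappa_1=\kappa_2=0$, and suspected that it
is sharp when $\kappa_1=\kappa_2\neq0$. Wang and Zhang raise both
questions in the introduction of \cite{WZ}.

\begin{problem}[Li--Wang; Wang--Zhang]\label{prob}
Does the inequality $\lambda_p(M)\geq\Lambda_p(T,D)$ hold for $p>2$?
Is it sharp?
\end{problem}

Several neighbouring results are known. For $p=2$, Baudoin, Cho and
Yang studied the estimate by coupling \cite{BCY}, and Rutkowski and
Seto bounded the model eigenvalue explicitly \cite{RS}. Fan, Wang and
Yang recently proved the optimal bound $\lambda_2(M)\geq8\kappa_1$ for
closed manifolds with $\Hol\geq4\kappa_1>0$ \cite{FWY}. For $p>2$,
Blacker and Seto obtained a K\"ahler estimate of Lichnerowicz type
\cite{BS}, which requires positive Ricci curvature and does not
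involve the diameter.

The following theorem answers both parts of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $D$ be permitted, and let $T$ be given by
\eqref{eq:kahler-T}. Denote by $\mathcal K$ the class of compact
K\"ahler manifolds of complex dimension $m$, with empty or smooth
convex boundary, which satisfy \eqref{eq:curvature} and have diameter
at most $D$.
\begin{enumerate}
\item[(i)] Every $M\in\mathcal K$ satisfies
$$
\lambda_p(M)\geq\Lambda_p(T,D).
$$
\item[(ii)] The infimum of $\lambda_p$ over the members of
$\mathcal K$ with non-empty, strictly convex boundary equals
$\Lambda_p(T,D)$.
\item[(iii)] The infimum of $\lambda_p$ over the closed members of
$\mathcal K$ equals $\Lambda_p(T,D)$ if and only if $\kappa_2=0$.
\end{enumerate}
\end{theorem}

The sharpness expected by Li and Wang therefore holds for the Neumann
problem, and fails for closed manifolds of every complex dimension
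$m\geq2$. If $m\geq2$ and $4\kappa_1\neq\kappa_2$, part~(i) is
strictly stronger than the optimal Riemannian estimate under the Ricci
bound implied by \eqref{eq:curvature}; see
Remark~\ref{rem:riemannian}.

The proof of (i) uses Klartag's needle decomposition \cite{Klartag};
a decomposition of this kind was applied to the $p$-Laplacian under
Ricci bounds by Cavalletti and Mondino \cite{CM}. The vector fields of
Li and Wang show that the density on each needle satisfies a two-point
inequality. We apply this inequality at the two points where the
Pr\"ufer phase of a one-dimensional eigenfunction first reaches $s$
and $-s$. Comparison at equal phase is used by Castillo
\cite{Castillo} for Jacobi polynomials of consecutive degrees, and
Naber and Valtorta \cite{NV} average inverse phases to compare
translates of a fixed model. Here the density is not explicit and the
phase need not be monotone, so first-passage points replace the
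inverse phase. The equality case of this argument shows that a nearly
extremal closed manifold carries level hypersurfaces which are nearly
totally geodesic. The Codazzi equation and the K\"ahler condition then
force $\kappa_2=0$.

Part~(iii) rests on a compactness argument. It does not identify the
best constant for closed manifolds when $\kappa_2\neq0$.

\section{Proof of the main theorem}

Fix $1<p<\infty$ and $D=2R>0$. By a \emph{profile} we mean a function
$T\in C^1[0,R)$ which vanishes at $0$, is bounded below, and has
non-decreasing positive part. A profile satisfies $T(t)\geq-C_0t$ for
some $C_0\geq0$, so the weight $w$ in \eqref{eq:model} is bounded.
Every convex $C^1$ function vanishing at $0$ is a profile. This
includes \eqref{eq:kahler-T}, because
$T_\kappa''=2T_\kappa T_\kappa'\geq0$ for $t\geq0$. We begin with an
arbitrary profile and write $\Lambda:=\Lambda_p(T,D)$.

\subsubsection*{The one-dimensional problem}

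A positive function $h$ on an interval $I=(a,b)$ of length at most $D$
is called \emph{admissible} if $\log h$ is a primitive of a function
$H\colon I\to\mathbb R$ such that
\begin{equation}\label{eq:two-point}
H(y)-H(x)\leq-2T\Bigl(\frac{y-x}{2}\Bigr),\quad a<x<y<b.
\end{equation}
Then $H(t)-C_0t$ is non-increasing. Thus $H$ has one-sided limits, and
these also satisfy \eqref{eq:two-point}. Given $t_0\in I$, the
function $H$ is bounded above on $[t_0,b)$ and below on $(a,t_0]$.
Hence, whenever $s$ lies between $t_0$ and $t$,
\begin{equation}\label{eq:hardy}
h(t)\leq Ch(s),\quad
|f(t)-f(s)|^ph(t)\leq C|t-s|^{p-1}\left|\int_s^t|f'|^ph\right|.
\end{equation}
The second inequality follows from the first by H\"older's inequality,
for any locally absolutely continuous $f$. The constant depends only
on $C_0$, $D$ and a bound for $|H(t_0)|$.

Let $\mathcal F(h)$ consist of the locally absolutely continuous $f$
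with $f,f'\in L^p(h)$ and $\int_I|f|^{p-2}fh=0$, and put
$$
\lambda(h):=\inf_{0\neq f\in\mathcal F(h)}
\frac{\int_I|f'|^ph}{\int_I|f|^ph}.
$$

\subsubsection*{The Pr\"ufer phase}

We use the phase in its Riccati form $u/u'$.

\begin{lemma}\label{lem:phase}
If $h$ is admissible, then $\lambda=\lambda(h)$ is positive and
attained. Let $u$ be any minimiser. After a possible change of sign,
$u$ has a zero $x_0$ in an open interval $I_0\subset I$ on which
$u'>0$ and on which $z:=u/u'$ is unbounded above and below. The
function $z$ is locally Lipschitz, and its one-sided derivatives are
\begin{equation}\label{eq:phase}
z'_\pm(t)=1+\frac{\lambda|z(t)|^p+H(t\pm)z(t)}{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
A normalised minimising sequence $(f_j)$ has a subsequence converging
locally uniformly and weakly in $W^{1,p}_{\mathrm{loc}}$. By
\eqref{eq:hardy}, the functions $h$ and $|f_j|^ph$ are uniformly
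bounded, so the normalisation and the constraint pass to the limit.
The limit is a minimiser. It is not constant, and hence $\lambda>0$.

The constraint says that $0$ is the constant nearest to $u$ in
$L^p(h)$. Thus $u$ minimises $\int|f'|^ph/\min_c\int|f-c|^ph$ among
non-constant functions. As the nearest constant is unique, the
denominator may be differentiated at $u$ with $c=0$ held fixed. This
gives
\begin{equation}\label{eq:euler}
h(t)|u'(t)|^{p-2}u'(t)
=\lambda\int_t^b|u|^{p-2}uh
=-\lambda\int_a^t|u|^{p-2}uh.
\end{equation}
In particular, $u\in C^1(I)$. The amplitude
$(p-1)|u'|^p+\lambda|u|^p$ is locally Lipschitz with derivative
$-pH|u'|^p$, so it has no zero, by Gronwall's inequality. Since $u$
changes sign, it has a zero $x_0$, and we may assume that $u'(x_0)>0$.
Let $I_0$ be the component of $\{u'>0\}$ containing $x_0$.
Differentiating \eqref{eq:euler} on $I_0$ gives \eqref{eq:phase}.

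If the right endpoint of $I_0$ lies in $I$, then $u'=0<u$ there and
$z\to+\infty$. Suppose that this endpoint is $b$. For $t>x_0$, let
$\|\cdot\|$ be the norm of $L^p((t,b),h)$. By \eqref{eq:euler},
Fubini's theorem and \eqref{eq:hardy},
$$
\|u'\|^p=\lambda\int_t^bu^{p-1}\bigl(u-u(t)\bigr)h
\leq C(b-t)\|u\|^{p-1}\|u'\|.
$$
If $z$ were bounded above, this would give $1\leq C'(b-t)$ for all
$t$ near $b$, which is impossible. The left endpoint is treated in the
same way.
\end{proof}

\subsubsection*{Symmetrisation at equal phase}

Keep the notation of Lemma~\ref{lem:phase}. For $s\geq0$, define the
first-passage points in $I_0$ and their half-distance by
\begin{gather*}
y(s):=\min\{t\geq x_0:z(t)=s\},\quad
x(s):=\max\{t\leq x_0:z(t)=-s\},\\
\rho(s):=\frac{y(s)-x(s)}{2}.
\end{gather*}
The functions $y$, $-x$ and $\rho$ are strictly increasing and
left-continuous, but they may have jumps. Put
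$\ell:=\lim_{s\to\infty}\rho(s)\leq R$ and
$$
\sigma(t):=\max\{s\geq0:\rho(s)\leq t\},\quad 0\leq t<\ell.
$$
Then $\sigma$ is non-decreasing, $\sigma(\rho(s))=s$, and
$\sigma(t)\to\infty$ as $t\uparrow\ell$. Finally, write
$$
F(t,s):=1+\frac{\lambda s^p-T(t)s}{p-1}.
$$
The next lemma says that $\sigma$ is a subsolution of the phase
equation of the model.

\begin{lemma}\label{lem:symmetrisation}
The function $\sigma$ is locally Lipschitz on $[0,\ell)$, satisfies
$\sigma(t)=t+O(t^2)$ as $t\downarrow0$, and
$$
\sigma'(t)\leq F\bigl(t,\sigma(t)\bigr)
\quad\text{for almost every }t\in(0,\ell).
$$
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $z$ on $[x(S),y(S)]$. Then
$s_2-s_1\leq L(\rho(s_2)-\rho(s_1))$ for $s_1<s_2\leq S$, so $\sigma$
is $L$-Lipschitz on $[0,\rho(S)]$. Equation \eqref{eq:phase} gives
$z(x_0+t)=t+O(t^2)$, and the expansion of $\sigma$ follows.

For $s>0$, the definition of the first-passage points gives
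$z'_-(y(s))\geq0$ and $z'_+(x(s))\geq0$. Adding the two phase
equations and applying \eqref{eq:two-point}, we obtain
\begin{equation}\label{eq:sum}
0\leq z'_-\bigl(y(s)\bigr)+z'_+\bigl(x(s)\bigr)
\leq2F\bigl(\rho(s),s\bigr).
\end{equation}

Let $t\in(0,\ell)$ be a point at which $\sigma$ is differentiable, and
put $s=\sigma(t)$, so that $\rho(s)\leq t$. Suppose first that
$\rho(s)=t$. For $0<\tilde s<s$, set $d_1=y(s)-y(\tilde s)$ and
$d_2=x(\tilde s)-x(s)$. The inequality between the harmonic and
arithmetic means gives
$$
\frac{\sigma(t)-\sigma(\rho(\tilde s))}{t-\rho(\tilde s)}
=\frac{2(s-\tilde s)}{d_1+d_2}
\leq\frac12\left(\frac{s-\tilde s}{d_1}+\frac{s-\tilde s}{d_2}\right).
$$
As $\tilde s\uparrow s$, both $d_1$ and $d_2$ tend to zero. The left
side tends to $\sigma'(t)$, and the two quotients on the right tend to
the derivatives in \eqref{eq:sum}. Thus $\sigma'(t)\leq F(t,s)$.

Suppose next that $\rho(s)<t$. Then $\sigma$ is constant on
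$[\rho(s),t]$, so $\sigma'(t)=0$, and it remains to show that
$F(t,s)\geq0$. This is clear if $T(t)\leq0$. Otherwise, every
$\tilde s>s$ has $\rho(\tilde s)>t$ and hence
$T(\rho(\tilde s))\geq T(t)$. By \eqref{eq:sum},
$$
F(t,\tilde s)\geq F\bigl(\rho(\tilde s),\tilde s\bigr)\geq0,
$$
and we let $\tilde s\downarrow s$.
\end{proof}

\begin{proposition}[Comparison on an interval]\label{prop:interval}
Every admissible $h$ satisfies $\lambda(h)\geq\Lambda$. If equality
holds, then the solution of
\begin{equation}\label{eq:model-phase}
\bar\sigma'=1+\frac{\Lambda\bar\sigma^p-T\bar\sigma}{p-1},
\quad\bar\sigma(0)=0,
\end{equation}
is a $C^1$ diffeomorphism of $[0,R)$ onto $[0,\infty)$. Moreover,
$I=(x_0-R,x_0+R)$ for some $x_0$, and every minimiser $u$ satisfies
$$
h(x_0\pm t)=h(x_0)w(t),\quad
u(x_0\pm t)=\pm u'(x_0)\bar\psi(t),\quad0\leq t<R,
$$
where $\bar\psi$ is determined by $\bar\psi=\bar\sigma\bar\psi'$ and
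$\bar\psi'(0)=1$.
\end{proposition}

\begin{proof}
Construct $\sigma$ from a minimiser $u$, and set
$$
\psi(t):=t\exp\int_0^t\left(\frac1{\sigma(\tau)}-\frac1\tau\right)d\tau,
\quad0\leq t<\ell.
$$
By Lemma~\ref{lem:symmetrisation}, the integrand is bounded. Hence
$\psi$ and $\psi'=\psi/\sigma$ are bounded, and $\psi'(0)=1$. Almost
everywhere,
$$
\bigl(w\psi^p\sigma^{1-p}\bigr)'
=w\bigl((\psi')^p-\lambda\psi^p\bigr)
+(p-1)w(\psi')^p\bigl(F(t,\sigma)-\sigma'\bigr).
$$
The function $w\psi^p\sigma^{1-p}$ tends to zero at both ends of
$(0,\ell)$, and the last term is non-negative. Extend $\psi$ to
$[\ell,R]$ by its limit at $\ell$. Integration and \eqref{eq:model}
give
$$
\Lambda\int_0^R\psi^pw\leq\int_0^\ell(\psi')^pw
\leq\lambda\int_0^\ell\psi^pw.
$$
Therefore $\lambda\geq\Lambda$.

Suppose that $\lambda=\Lambda$. Then $\ell=R$ and
$\sigma'=F(t,\sigma)$ almost everywhere, so $\sigma$ is the solution
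of \eqref{eq:model-phase}. If $\sigma'(t_1)=0$, then $T(t_1)>0$, and
$F(t,\sigma(t_1))\leq0$ for all $t\geq t_1$. The constant
$\sigma(t_1)$ would then be a supersolution, although $\sigma$ is
unbounded. Thus $\sigma'>0$ and $\rho=\sigma^{-1}$ is $C^1$.

The increasing functions $y$ and $-x$ have sum $2\rho$, so they are
locally Lipschitz. Differentiating $z(y(s))=s$ and $z(x(s))=-s$ from
the left, and using \eqref{eq:sum}, we find that almost everywhere
$$
\frac1{y'}+\frac1{-x'}\leq2F(\rho,s)=\frac2{\rho'}=\frac4{y'-x'}.
$$
This forces $y'=-x'$. Hence $z(x_0\pm t)=\pm\sigma(t)$ for
$0\leq t<R$, which determines $I$ and $u$. Comparison of
\eqref{eq:phase} with \eqref{eq:model-phase} gives
$H(x_0\pm t)=\mp T(t)$ almost everywhere, which determines $h$.
\end{proof}

\begin{remark}\label{rem:convex}
Let $T$ be convex, and extend it as an odd function. Then
$T(y)-T(x)\geq2T((y-x)/2)$ for $x<y$. This is convexity if
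$x\leq0\leq y$, and otherwise follows from the superadditivity of $T$
on $[0,R)$. Hence $h(t)=w(|t|)$ is admissible on $(-R,R)$, and odd
test functions show that $\lambda(h)=\Lambda$. In particular,
$\bar\sigma$ and $\bar\psi$ are defined on $[0,R)$ for every convex
profile.
\end{remark}

\subsubsection*{Reduction to geodesics}

Let $M$ be a Riemannian manifold without boundary, of dimension
$n\geq2$ and diameter at most $D$. We do not assume completeness, but
any two points must be joined by a minimising geodesic. Let
$\mu=e^{-V}d\mathrm{vol}$ be a finite measure, with $V$ smooth and
$\Ric+\nabla^2V$ bounded below. Along a unit-speed geodesic $\gamma$,
let $\mathcal R$ denote the Jacobi operator on $\dot\gamma^\perp$, so
that normal Jacobi fields satisfy $Y''+\mathcal RY=0$.

We use the following form of Klartag's theorem
\cite[Theorems~1.4 and~1.5]{Klartag}. If $g$ is bounded and
measurable and $\int g\,d\mu=0$, then $g$ vanishes almost everywhere
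outside a measurable set $S$ with a disintegration
$$
\mu|_S=\int\mu_\gamma\,d\nu(\gamma).
$$
For $\nu$-almost every $\gamma$, one has $\int g\,d\mu_\gamma=0$, and
$\mu_\gamma$ is the image of a measure $h(t)\,dt$ under a unit-speed
minimising geodesic $\gamma\colon(a,b)\to M$. These measures are
constructed as needle candidates
\cite[Definition~3.17 and Section~3.3]{Klartag}. This means that $h$
is a positive multiple of
$$
e^{-V\circ\gamma}\sqrt{\det\bigl(\langle U_i,U_k\rangle\bigr)},
$$
where $U_1,\dots,U_{n-1}$ are pointwise linearly independent normal
Jacobi fields with $\langle U_i',U_k\rangle=\langle U_i,U_k'\rangle$.
The endomorphism $A$ of $\dot\gamma^\perp$ defined by $AU_i=U_i'$ is
therefore symmetric, and
\begin{equation}\label{eq:riccati}
A'+A^2+\mathcal R=0,\quad H:=(\log h)'=\tr A-(V\circ\gamma)'.
\end{equation}

The hypothesis of the next result is the index-form condition familiar
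from the coupling and modulus-of-continuity methods for $p=2$
\cite{CW,AC13}.

\begin{proposition}[Comparison on a manifold]\label{prop:manifold}
Let $(M,\mu)$ be as above and let $T$ be a profile. Suppose that along
every unit-speed minimising geodesic $\gamma\colon[-r,r]\to M$ with
$0<r<R$ there are smooth normal fields $Y_1,\dots,Y_{n-1}$,
orthonormal at both endpoints, such that
\begin{equation}\label{eq:index}
\int_{-r}^r\Bigl(\sum_i\bigl(|Y_i'|^2-\langle\mathcal RY_i,Y_i\rangle\bigr)
-(V\circ\gamma)''\Bigr)dt\leq-2T(r).
\end{equation}
Then every Lipschitz function $f\in C^1(M)$ with
$\int|f|^{p-2}f\,d\mu=0$ satisfies
$$
\int_M|\nabla f|^p\,d\mu\geq\Lambda_p(T,D)\int_M|f|^p\,d\mu.
$$
\end{proposition}

\begin{proof}
Apply the decomposition to $g=|f|^{p-2}f$. For a normal field $Y$
along a needle, \eqref{eq:riccati} gives
$$
\langle AY,Y\rangle'=|Y'|^2-\langle\mathcal RY,Y\rangle-|Y'-AY|^2.
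$$
Integrate over a segment $[x,y]\subset(a,b)$ and sum over the fields
that \eqref{eq:index} provides for this segment. The result is
\eqref{eq:two-point}, so $h$ is admissible. Since
$f\circ\gamma\in\mathcal F(h)$ and
$|(f\circ\gamma)'|\leq|\nabla f|$, Proposition~\ref{prop:interval}
gives the required inequality for $\mu_\gamma$. It remains to
integrate with respect to $\nu$, since $f=0$ almost everywhere outside
$S$.
\end{proof}

From here to the end of this section, $T$ is the profile
\eqref{eq:kahler-T}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If the boundary is convex, any two interior points are joined by a
minimising geodesic lying in the interior \cite{BGS}. We may therefore
apply Proposition~\ref{prop:manifold} to the interior of $M$, with
$V=0$. Complete the parallel field $e_1=J\dot\gamma$ to a parallel
orthonormal frame $e_1,\dots,e_{2m-1}$ of $\dot\gamma^\perp$. As in
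\cite{LW}, take
$$
Y_1=\frac{c_{4\kappa_1}(t)}{c_{4\kappa_1}(r)}\,e_1,\quad
Y_i=\frac{c_{\kappa_2}(t)}{c_{\kappa_2}(r)}\,e_i\quad(i\geq2).
$$
Since
$\int_{-r}^r((c_\kappa')^2-\kappa c_\kappa^2)=-2T_\kappa(r)c_\kappa(r)^2$,
the bounds \eqref{eq:curvature} imply \eqref{eq:index}.
\end{proof}

\begin{remark}\label{rem:riemannian}
The hypothesis \eqref{eq:curvature} implies $\Ric\geq K$, where
$$
K:=4\kappa_1+2(m-1)\kappa_2=T'(0).
$$
The Riemannian estimate corresponds to
$\widetilde T=(2m-1)T_{K/(2m-1)}$. By the Cauchy--Schwarz inequality,
$T'\geq K+T^2/(2m-1)$, whereas $\widetilde T$ satisfies the
corresponding equation. Hence $T\geq\widetilde T$, and
$T\not\equiv\widetilde T$ if $m\geq2$ and $4\kappa_1\neq\kappa_2$. In
that case Proposition~\ref{prop:interval}, applied to $w(|t|)$ with
the profile $\widetilde T$, gives
$\Lambda_p(T,D)>\Lambda_p(\widetilde T,D)$.
\end{remark}

\subsubsection*{Examples of near equality}

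Choose an odd Lipschitz function $\phi$ which is nearly optimal in
\eqref{eq:model}. Next choose $r<R$ close to $R$, and then
$k_1>4\kappa_1$ and $k_2>\kappa_2$ close to these values. The
functions $c_{k_1}$ and $c_{k_2}$ are positive on a neighbourhood of
$[-r,r]$, and
\begin{equation}\label{eq:Q}
Q:=\frac{\int_0^r|\phi'|^pc_{k_1}c_{k_2}^{2m-2}}
        {\int_0^r|\phi|^pc_{k_1}c_{k_2}^{2m-2}}
\end{equation}
is as close to $\Lambda$ as we wish.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first construct a metric near a geodesic. On the part of
$\mathbb C$ where $1+k_1|\zeta_1|^2/4>0$, let
$\Phi_0=(4/k_1)\log(1+k_1|\zeta_1|^2/4)$, understood as $|\zeta_1|^2$
if $k_1=0$. For $\zeta'\in\mathbb C^{m-1}$ and a constant $k_3$, put
$$
\Phi:=\Phi_0+e^{-k_2\Phi_0}|\zeta'|^2
-\frac{k_3}{8}e^{-2k_2\Phi_0}|\zeta'|^4.
$$
This potential defines a K\"ahler metric near
$\Sigma=\{\zeta'=0\}$, with the normalisation in which $|\zeta|^2$
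gives the Euclidean metric. The curve $\Sigma$ has curvature $k_1$,
and is totally geodesic because it is the fixed set of
$\zeta'\mapsto-\zeta'$. A local holomorphic isometry of $\Sigma$
changes $\Phi_0$ by $2\operatorname{Re}f$ with $f$ holomorphic, and it
lifts to an isometry on multiplying $\zeta'$ by $e^{k_2f}$. The
curvature along $\Sigma$ can therefore be read from the expansion at
the origin,
$$
\Phi=|\zeta|^2-\frac18\bigl(k_1|\zeta_1|^4
+8k_2|\zeta_1|^2|\zeta'|^2+k_3|\zeta'|^4\bigr)+O(|\zeta|^6).
$$
If $X$ is a unit vector at a point of $\Sigma$, and $\alpha$ is the
squared length of its tangential part, then
\begin{equation}\label{eq:example}
\begin{aligned}
\Hol(X)&=k_1\alpha^2+8k_2\alpha(1-\alpha)+k_3(1-\alpha)^2,\\
\Ric(X,X)&=\bigl(k_1+2(m-1)k_2\bigr)\alpha
+\bigl(2k_2+\tfrac m2k_3\bigr)(1-\alpha),\\
\Ric^\perp(X)&=2(m-1)k_2\\
&\quad+(1-\alpha)\bigl[\alpha(k_1-8k_2+k_3)
+(m-2)\bigl(\tfrac12k_3-2k_2\bigr)\bigr].
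\end{aligned}
\end{equation}
For large $k_3$, it follows that \eqref{eq:curvature} holds near
$\Sigma$. Let $\gamma$ be a unit-speed geodesic of $\Sigma$ with
$\gamma(0)=0$. By unitary symmetry in $\zeta'$ and
\eqref{eq:example}, its Jacobi operator equals $k_1$ on $J\dot\gamma$
and $k_2$ on the remaining normal directions.

We next construct a thin convex tube about $\gamma$. Write $b_1=k_1$
and $b_i=k_2$ for $2\leq i\leq2m-1$. Take Fermi coordinates $(t,x)$ in
a corresponding parallel frame, and put
$x_i=\varepsilon c_{b_i}(t)\eta_i$. The Christoffel symbols of Fermi
coordinates are $O(|x|)$, and $\Gamma^i_{tt}=b_ix_i+O(|x|^2)$. Hence,
as $\varepsilon\to0$, the Christoffel symbols in the coordinates
$(t,\eta)$ converge locally uniformly to those of the connection whose
geodesics satisfy
\begin{equation}\label{eq:limit-geodesic}
\ddot t=0,\quad\ddot\eta_i=2T_{b_i}(t)\,\dot t\,\dot\eta_i.
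\end{equation}
Let $g(t)=\cosh(Ct)$, with $C$ so large that
$g''-2T_{b_i}g'-T_{b_i}^2>0$ near $[-r,r]$ for every $i$. For large
$j$, define
$$
P(t,\eta):=\cosh\frac{jt}{r}+e^{g(t)}\sum_i\cosh(j\eta_i),
\quad\Omega_j:=\{P\leq e^j\}.
$$
If $f=g(t)\pm j\eta_i$, then along a solution of
\eqref{eq:limit-geodesic} the second derivative of $e^f$ is
$$
e^f\Bigl[\bigl(\dot f+T_{b_i}\dot t\bigr)^2
+\bigl(g''-2T_{b_i}g'-T_{b_i}^2\bigr)\dot t^{\,2}\Bigr].
$$
Thus $P$ has positive definite Hessian for the limiting connection.
For fixed $j$ and small $\varepsilon$, the same is true on the compact
set $\Omega_j$ for the Levi-Civita connection. The only critical point
of $P$ is the origin, so $\Omega_j$ becomes a compact K\"ahler
manifold $M_{j,\varepsilon}$ with smooth, strictly convex boundary.

As $j\to\infty$, the sets $\Omega_j$ tend to
$[-r,r]\times[-1,1]^{2m-1}$. Each point of $M_{j,\varepsilon}$ is
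joined to the axis, within the tube, by a path of length
$O(\varepsilon)$. Hence $M_{j,\varepsilon}\in\mathcal K$ for large $j$
and small $\varepsilon$. Its volume element is
$$
\varepsilon^{2m-1}\bigl(1+o(1)\bigr)c_{k_1}c_{k_2}^{2m-2}\,dt\,d\eta,
$$
and $|\nabla t|=1+o(1)$. Use $\phi(t)-c$ in \eqref{eq:lambda}, with
the constant $c$ determined by the constraint. Since $\Omega_j$ is
symmetric in $t$, we have $c\to0$ as $\varepsilon\to0$. Letting
$\varepsilon\to0$ and then $j\to\infty$, the quotient tends to $Q$.
Together with (i), this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) when $\kappa_2=0$]
Here we take $k_2=0$ in \eqref{eq:Q}, and use capped surfaces of
revolution as in \cite[Section~5]{AC13}. For large $j$, choose a
smooth even function $k$ with $k_1\leq k\leq j$, equal to $k_1$ on
$[-r,r]$ and to $j$ for $|t|\geq r+1/j$. Let
$$
\varrho''+k\varrho=0,\quad\varrho(0)=1,\quad\varrho'(0)=0.
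$$
As $j\to\infty$, we have $\varrho(r+1/j)\to c_{k_1}(r)>0$, while
$\varrho'(r+1/j)$ stays bounded. Hence the first positive zero $r_j$
of $\varrho$ tends to $r$, and $\varrho$ is uniformly bounded on
$[0,r_j]$. Near $r_j$ it is a multiple of $\sin(\sqrt j(r_j-t))$.
Therefore
$$
dt^2+\frac{\varrho(t)^2}{\varrho'(r_j)^2}\,d\vartheta^2,
\quad|t|\leq r_j,\quad\vartheta\in\mathbb R/2\pi\mathbb Z,
$$
is a smooth metric on the two-sphere, with curvature $k\geq k_1$ and
diameter $2r_j<D$. The odd function $\phi(t)$ satisfies the constraint
in \eqref{eq:lambda}, and its quotient tends to $Q$. This settles the
case $m=1$.

For $m\geq2$, take the product with $\mathbb{CP}^{m-1}$ of holomorphic
sectional curvature $k_3$. The curvatures of the product are given by
\eqref{eq:example}, with $k_2=0$ and with $k(t)$ in place of $k_1$.
For large $k_3$ the product belongs to $\mathcal K$, and the quotient
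of $\phi(t)$ is unchanged.
\end{proof}

\subsubsection*{Stability}

It remains to show that near equality on closed manifolds forces
$\kappa_2=0$. The first step is to determine the distribution of the
phase. For a continuous function $G\colon[0,\infty)^2\to\mathbb R$,
homogeneous of degree $p$, write
$$
\overline G:=\frac{\int_0^RG(\bar\psi,\bar\psi')w}{\int_0^R\bar\psi^pw}.
$$

\begin{lemma}\label{lem:stability}
Given such a $G$ and $B,\varepsilon>0$, there is a constant $C$ with
the following property. If $h$ is admissible,
$|H(t)|\leq B/\dist(t,\partial I)$ on $I$, and $f\in\mathcal F(h)$,
then
$$
\left|\int_I\bigl(G(|f|,|f'|)-\overline G|f|^p\bigr)h\right|
\leq\varepsilon\int_I|f|^ph+C\int_I\bigl(|f'|^p-\Lambda|f|^p\bigr)h.
$$
\end{lemma}

\begin{proof}
Otherwise there are pairs $(h_j,f_j)$ which violate the inequality
with $C=j$. Normalise them so that $I_j=(-\ell_j,\ell_j)$, $h_j(0)=1$
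and $\int|f_j|^ph_j=1$. The left side is at most a constant multiple
of $1+\int|f_j'|^ph_j$, so
$$
\int|f_j'|^ph_j\longrightarrow\Lambda.
$$
Since $\Lambda_p(T,2\ell)\to\infty$ as $\ell\to0$,
Proposition~\ref{prop:interval} keeps $\ell_j$ away from zero. We pass
to a subsequence with $\ell_j\to\ell>0$.

The functions $H_j(t)-C_0t$ are monotone and locally uniformly bounded
on $(-\ell,\ell)$. By Helly's theorem we may assume that they converge
pointwise, and then $h_j$ converges locally uniformly to an admissible
$h$. We may also assume that $f_j\to f$ locally uniformly and weakly
in $W^{1,p}_{\mathrm{loc}}$. By \eqref{eq:hardy} with $t_0=0$, the
functions $h_j$ and $|f_j|^ph_j$ are uniformly bounded. Thus
$f\in\mathcal F(h)$, $\int|f|^ph=1$ and $\int|f'|^ph\leq\Lambda$. The
equality case of Proposition~\ref{prop:interval} now gives
$$
\int|f'|^ph=\Lambda,\quad\int G(|f|,|f'|)h=\overline G.
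$$

Extend $f_jh_j^{1/p}$ and $f_j'h_j^{1/p}$ by zero. They converge
weakly in $L^p(\mathbb R)$, and their norms converge to the norms of
the limits, so they converge strongly. By the continuity and
homogeneity of $G$, it follows that
$\int G(|f_j|,|f_j'|)h_j\to\overline G$. This contradicts the choice
of $(h_j,f_j)$.
\end{proof}

On a closed manifold, the infimum \eqref{eq:lambda} is attained by a
weak solution $u$ of $\Delta_pu=-\lambda_p(M)|u|^{p-2}u$, which we
normalise by $\int_M|u|^p=1$. This function belongs to
$C^{1,\beta}(M)$ for some $\beta>0$ \cite{Tolksdorf}. By Schauder
theory, it is $C^2$ on $U:=\{\nabla u\neq0\}$ and smooth on
$U\setminus\{u=0\}$. On $U$, put
$$
v:=|\nabla u|,\quad N:=\frac{\nabla u}{v},\quad z:=\frac uv.
$$

\begin{lemma}\label{lem:distribution}
Let $M_j\in\mathcal K$ be closed, with $\lambda_p(M_j)\to\Lambda$, and
let $u_j$ be normalised eigenfunctions. For every even continuous
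function $\Psi$ of compact support,
$$
\int_{U_j}v_j^p\,\Psi(z_j)\longrightarrow
\frac{\int_0^R(\bar\psi')^p\,\Psi(\bar\sigma)\,w}{\int_0^R\bar\psi^pw}.
$$
\end{lemma}

\begin{proof}
Take $G(s,t)=t^p\Psi(s/t)$, with $G(s,0)=0$, and let $\varepsilon>0$.
By homogeneity and uniform continuity on $\{s^p+t^p=1,\ \tau\leq t\}$,
there is a constant $C$ such that
$$
|G(s,t)-G(s,\tau)|\leq\varepsilon(s^p+t^p)+C(t^p-\tau^p),
\quad0\leq\tau\leq t.
$$
Decompose $M_j$ into needles for the function $|u_j|^{p-2}u_j$. The
trace of \eqref{eq:riccati} gives $H'\leq-K-H^2/(2m-1)$. Riccati
comparison then yields $|H(t)|\leq B/\dist(t,\partial I)$, where $B$
depends only on $m$, $K$ and $D$.

On each needle, apply Lemma~\ref{lem:stability} to
$f=u_j\circ\gamma$, and the preceding inequality with
$t=|\nabla u_j|$ and $\tau=|f'|$. We may use the same $C$ in both, and
then the terms involving $|f'|^p$ cancel. Outside the union of the
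needles, $u_j$ and hence $\nabla u_j$ vanish almost everywhere.
Integration over the needles gives
$$
\left|\int_{M_j}G(|u_j|,|\nabla u_j|)-\overline G\right|
\leq\varepsilon\bigl(2+\lambda_p(M_j)\bigr)
+C\bigl(\lambda_p(M_j)-\Lambda\bigr).
$$
Let $j\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsubsection*{Two divergence identities}

Let $M\in\mathcal K$ be closed, let $\lambda=\lambda_p(M)$, and let
$u$ be a normalised eigenfunction. For $\delta>0$, define
$$
\mathcal D(M,\delta):=\int_{U\cap\{|z|\leq\delta\}}
v^p\bigl(\Ric(N,N)-K+|\nabla N|^2\bigr).
$$
Both $\Ric(N,N)-K$ and $|\nabla N|^2$ are non-negative. We shall bound
$\mathcal D$ from above by a Bochner argument, and from below by means
of the K\"ahler condition.

On $U$, write $\mathfrak h:=\dv N$, $q:=N(\log v)$ and
$\xi:=\nabla_NN$. The definitions and the eigenvalue equation give
\begin{equation}\label{eq:basic}
\nabla\log v=qN+\xi,\quad
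\nabla z=N-z\nabla\log v,\quad
\mathfrak h+(p-1)q=-L(z),
\end{equation}
where $L(z):=\lambda|z|^{p-2}z$. We also need the identity
\begin{equation}\label{eq:bochner}
\dv(\nabla_XX)=X(\dv X)+\tr\bigl((\nabla X)^2\bigr)+\Ric(X,X),
\end{equation}
which holds for every smooth vector field $X$.

Fix a smooth even function $\chi_1$ which equals $1$ on $[0,1]$, is
non-increasing on $[1,2]$ and vanishes on $[2,\infty)$. Put
$\chi(z):=\chi_1(z/\delta)$ and
$\theta_\varepsilon(v):=1-\chi_1(v/\varepsilon)$. The vector fields
used below, once multiplied by $\theta_\varepsilon(v)$, are continuous
and compactly supported in $U$. They are smooth, with bounded
divergence, off the hypersurface $U\cap\{u=0\}$. Their divergences
therefore integrate to zero, since the fluxes on the two sides of this
hypersurface cancel.

\begin{lemma}\label{lem:upper}
If $M_j\in\mathcal K$ are closed and $\lambda_p(M_j)\to\Lambda$, then
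$$
\limsup_{j\to\infty}\mathcal D(M_j,\delta)=o(\delta),
\quad\delta\downarrow0.
$$
\end{lemma}

\begin{proof}
We first work on a single manifold. The restriction $A$ of $\nabla N$
to $N^\perp$ is symmetric, with $\tr((\nabla N)^2)=|A|^2$ and
$|\nabla N|^2=|A|^2+|\xi|^2$. For
$X_1:=v^p\chi(z)(\xi-\mathfrak hN)$, equations \eqref{eq:basic} and
\eqref{eq:bochner} give
$$
v^{-p}\dv X_1
=\chi\bigl(\Ric(N,N)+|A|^2-\mathfrak h^2\bigr)
+(p\chi-z\chi')\bigl(|\xi|^2-\mathfrak hq\bigr)-\chi'\mathfrak h.
$$
Put $\omega:=\chi-z\chi'$. Since $z\chi'\leq0$, we have
$\chi\leq p\chi-z\chi'\leq p\omega$. Eliminating $q$ and completing
the square,
$$
-\chi\mathfrak h^2-(p\chi-z\chi')\mathfrak hq
=\frac{\omega\mathfrak h^2+(p\chi-z\chi')L\mathfrak h}{p-1}
\geq-C_p\,\omega L^2,
\quad C_p:=\frac{p^2}{4(p-1)}.
$$
Consequently,
\begin{equation}\label{eq:X1}
v^{-p}\dv X_1\geq\chi\bigl(\Ric(N,N)+|\nabla N|^2\bigr)
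-\chi'\mathfrak h-C_p\,\omega L^2.
\end{equation}

To remove the term $\chi'\mathfrak h$, define
$$
E(z):=-(p-1)z\int_{|z|}^\infty\frac{\chi'(s)}{s^2}\,ds,\quad
W:=E'-\frac{pE-zE'}{p-1}L.
$$
The function $E$ is smooth and odd, $|E|\leq2(p-1)\chi/\delta$, and
$zE'-E=(p-1)\chi'$. For $X_2:=v^pE(z)N$, it follows from
\eqref{eq:basic} that
\begin{equation}\label{eq:X2}
v^{-p}\dv X_2=E'(1-zq)+E(pq+\mathfrak h)=W+\chi'\mathfrak h.
\end{equation}

The contribution of the cut-off is
$$
\bigl\langle\nabla(\theta_\varepsilon(v)),X_1+X_2\bigr\rangle
=v^{p+1}\theta_\varepsilon'(v)
\bigl[\chi\bigl(|\xi|^2+(p-1)q^2+Lq\bigr)+Eq\bigr].
$$
The bracket is bounded below, because $L$ is bounded on the support of
$\chi$ and $|E|$ is at most a multiple of $\chi$. The factor in front
is non-negative and $O(\varepsilon^p)$. We integrate the divergence of
$\theta_\varepsilon(v)(X_1+X_2)$ and let $\varepsilon\downarrow0$. By
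\eqref{eq:X1}, \eqref{eq:X2} and monotone convergence,
$$
\mathcal D(M,\delta)\leq\int_Uv^p\,\Psi_\lambda(z),\quad
\Psi_\lambda:=C_p\,\omega L^2-W-K\chi.
$$

The function $\Psi_\lambda$ is even, continuous and supported in
$[-2\delta,2\delta]$, and it converges uniformly to $\Psi_\Lambda$ as
$\lambda\to\Lambda$. By Lemma~\ref{lem:distribution}, it suffices to
show that
$$
\int_0^R(\bar\psi')^p\,\Psi_\Lambda(\bar\sigma)\,w=o(\delta).
$$
The calculation \eqref{eq:X2} also applies to the model, with
$v=\bar\psi'$, $z=\bar\sigma$, $\mathfrak h=-T$ and $\lambda=\Lambda$.
It gives
$$
\bigl(w(\bar\psi')^pE(\bar\sigma)\bigr)'
=w(\bar\psi')^p\bigl(W(\bar\sigma)-T\chi'(\bar\sigma)\bigr).
$$
The left side integrates to zero, so $W$ may be replaced by $T\chi'$.
Now substitute $s=\bar\sigma(t)$. As $s\downarrow0$, we have
$w(\bar\psi')^p\,dt=(1+o(1))\,ds$, $T=Ks+o(s)$ and $L(s)=o(1)$. The
functions $\chi$ and $s\chi'$ are bounded independently of $\delta$.
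The integral therefore equals
$$
-K\int_0^{2\delta}(s\chi'+\chi)\,ds+o(\delta)=o(\delta),
$$
as required.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $C$, independent of $\delta$ and of the closed
manifold $M\in\mathcal K$, such that
$$
2(m-1)|\kappa_2|\int_Uv^p\chi(2z)\leq C\,\mathcal D(M,\delta).
$$
\end{lemma}

\begin{proof}
Put $Y:=JN$, and let
$$
Z:=\nabla_YY+\langle\nabla_YN,Y\rangle N
$$
be the component of $\nabla_YY$ orthogonal to $N$. Since $J$ is
parallel, $\nabla Y=J\nabla N$, and hence $|Z|\leq|\nabla N|$. We
write $\equiv$ for equality up to terms bounded by $|\nabla N|^2$
times a constant depending only on $m$.

The symmetry of $\nabla^2u$ gives $\dv(J\nabla u)=0$, so
$\dv Y=-Y(\log v)=-\langle\xi,Y\rangle$. Since
$\Ric(Y,Y)=\Ric(N,N)$, identity \eqref{eq:bochner} yields
$$
\dv(\nabla_YY)\equiv\Ric(N,N)-\langle\nabla_Y\nabla_NN,Y\rangle.
$$
Moreover,
$$
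\dv\bigl(\langle\nabla_YN,Y\rangle N\bigr)
\equiv\langle\nabla_N\nabla_YN,Y\rangle.
$$
By the definition of curvature,
$$
\langle\nabla_N\nabla_YN-\nabla_Y\nabla_NN,Y\rangle
=-\Hol(N)+\langle\nabla_{[N,Y]}N,Y\rangle\equiv-\Hol(N).
$$
Combining these relations, we obtain
\begin{equation}\label{eq:codazzi}
\dv Z\equiv\Ric^\perp(N).
\end{equation}

Since $Z\perp N$, it follows from \eqref{eq:basic} that the derivative
of $\theta_\varepsilon(v)v^p\chi(2z)$ along $Z$ equals
$$
v^p\Bigl[(p\theta_\varepsilon+v\theta_\varepsilon')\chi(2z)
-2z\theta_\varepsilon\chi'(2z)\Bigr]\langle\xi,Z\rangle.
$$
The bracket vanishes for $|z|>\delta$ and is bounded independently of
$\varepsilon$ and $\delta$. Integrate the divergence of
$\theta_\varepsilon(v)v^p\chi(2z)Z$, use \eqref{eq:codazzi}, and let
$\varepsilon\downarrow0$. This gives
$$
\left|\int_Uv^p\chi(2z)\Ric^\perp(N)\right|
\leq C\int_{U\cap\{|z|\leq\delta\}}v^p|\nabla N|^2.
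$$
The lemma follows, because \eqref{eq:curvature} implies
$0\leq\Ric^\perp(N)-2(m-1)\kappa_2\leq\Ric(N,N)-K$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}(iii)]
Let $m\geq2$, and suppose that closed manifolds $M_j\in\mathcal K$
satisfy $\lambda_p(M_j)\to\Lambda$. By Lemma~\ref{lem:distribution},
there is a constant $c>0$ such that
$$
\lim_{j\to\infty}\int_{U_j}v_j^p\chi(2z_j)\geq c\delta
$$
for all small $\delta$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}
then give $2(m-1)|\kappa_2|c\delta\leq o(\delta)$. Hence
$\kappa_2=0$.
\end{proof}

\section{Two further consequences}

Proposition~\ref{prop:manifold} does not involve a complex structure,
and it removes the restriction on $p$ in other settings. For
quaternion-K\"ahler manifolds, the next estimate was proved by Li and
Wang when $p=2$ \cite{LWq}, and by Wang and Zhang when $1<p\leq2$
\cite{WZq}.

\begin{corollary}\label{cor:quaternion}
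Let $M$ be a compact quaternion-K\"ahler manifold of real dimension
$4m\geq8$ and diameter $D$, with empty or smooth convex boundary. If
its scalar curvature is at least $16m(m+2)\kappa$, then, for every
$1<p<\infty$,
$$
\lambda_p(M)\geq\Lambda_p\bigl(3T_{4\kappa}+4(m-1)T_\kappa,D\bigr).
$$
\end{corollary}

\begin{proof}
Along a geodesic $\gamma$, the images of $\dot\gamma$ under the local
almost complex structures span a parallel subbundle of
$\dot\gamma^\perp$ of rank three. By Berger's curvature identities
(see \cite[Section~1]{KLZ}), the trace of $\mathcal R$ is at least
$12\kappa$ on this subbundle and at least $4(m-1)\kappa$ on its
orthogonal complement. If $\kappa>0$, the second variation formula
gives $D\leq\pi/(2\sqrt\kappa)$, so the displayed function is a convex
profile on $[0,D/2)$. Multiply parallel orthonormal frames of the two
subbundles by $c_{4\kappa}(t)/c_{4\kappa}(r)$ and
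$c_\kappa(t)/c_\kappa(r)$, respectively. The resulting fields satisfy
\eqref{eq:index}.
\end{proof}

The second consequence concerns the ground state of a convex domain.
For $p=2$ its constant is $3\pi^2/D^2$, and it is equivalent to the
fundamental gap theorem of Andrews and Clutterbuck \cite{AC11}. In
that case, a reduction to one dimension was carried out by Amato,
Bucur and Fragal\`a \cite{ABF}.

\begin{corollary}\label{cor:gap}
Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a smooth, bounded,
strictly convex domain of diameter $D$. Let $\varphi>0$ be the first
Dirichlet eigenfunction of a Schr\"odinger operator whose potential is
smooth and convex on $\overline\Omega$. If $1<p<\infty$,
$f\in C^1(\overline\Omega)$ and $\int_\Omega|f|^{p-2}f\varphi^2=0$,
then
$$
\int_\Omega|\nabla f|^p\varphi^2
\geq\Lambda_p\bigl(2T_{\pi^2/D^2},D\bigr)\int_\Omega|f|^p\varphi^2.
$$
\end{corollary}

\begin{proof}
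By \cite[Theorem~1.5]{AC11}, distinct points $x,y\in\Omega$ satisfy
$$
\Bigl\langle\nabla\log\varphi(y)-\nabla\log\varphi(x),
\frac{y-x}{|y-x|}\Bigr\rangle
\leq-\frac{2\pi}{D}\tan\frac{\pi|y-x|}{2D}.
$$
Thus $V=-2\log\varphi$ is convex, and \eqref{eq:index} holds with
constant vector fields and $T=2T_{\pi^2/D^2}$.
\end{proof}

The model weight in this corollary is $\cos^2(\pi t/D)$. By
Remark~\ref{rem:convex}, the constant is exactly that of an interval
of length $D$ with zero potential.

\section{Concluding remarks}

The exponent enters the phase equation \eqref{eq:phase} only through a
constant factor and the even function $|z|^p$. At points where the
phases are $s$ and $-s$, the non-linear terms coincide, and the
density contributes only the difference $H(y)-H(x)$. This is the
quantity controlled by the index form, and for this reason the ranges
$p\leq2$ and $p>2$ need not be distinguished.

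The difference between parts (ii) and (iii) of
Theorem~\ref{thm:main} comes from \eqref{eq:codazzi}. On a closed
K\"ahler manifold, the orthogonal Ricci curvature normal to a family
of nearly totally geodesic level sets has nearly zero mean. On a thin
convex tube, the field $Z$ may have non-zero flux through the
boundary, and there is no such constraint. The optimal constant for
closed manifolds with $m\geq2$ and $\kappa_2\neq0$ is strictly larger
than $\Lambda_p(T,D)$, and its value is not determined here.

\begin{thebibliography}{99}

\bibitem{ABF}
V.~Amato, D.~Bucur and I.~Fragal\`a,
\emph{The geometric size of the fundamental gap},
arXiv:2407.01341.

\bibitem{AC11}
B.~Andrews and J.~Clutterbuck,
\emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{AC13}
B.~Andrews and J.~Clutterbuck,
\emph{Sharp modulus of continuity for parabolic equations on manifolds
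and lower bounds for the first eigenvalue},
Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{BQ}
D.~Bakry and Z.~Qian,
\emph{Some new results on eigenvectors via dimension, diameter, and
Ricci curvature},
Adv. Math. \textbf{155} (2000), 98--153.

\bibitem{BGS}
R.~Bartolo, A.~Germinario and M.~S\'anchez,
\emph{Convexity of domains of Riemannian manifolds},
Ann. Global Anal. Geom. \textbf{21} (2002), 63--83.

\bibitem{BCY}
F.~Baudoin, G.~Cho and G.~Yang,
\emph{A note on first eigenvalue estimates by coupling methods in
K\"ahler and quaternion K\"ahler manifolds},
arXiv:2105.14588.

\bibitem{BS}
C.~Blacker and S.~Seto,
\emph{First eigenvalue of the $p$-Laplacian on K\"ahler manifolds},
Proc. Amer. Math. Soc. \textbf{147} (2019), 2197--2206.

\bibitem{Castillo}
K.~Castillo,
\emph{A proof of the Szeg\H{o} conjecture on Jacobi extrema},
arXiv:2608.01404.

\bibitem{CM}
F.~Cavalletti and A.~Mondino,
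\emph{Sharp geometric and functional inequalities in metric measure
spaces with lower Ricci curvature bounds},
Geom. Topol. \textbf{21} (2017), 603--645.

\bibitem{CW}
M.-F.~Chen and F.-Y.~Wang,
\emph{Application of coupling method to the first eigenvalue on
manifold},
Sci. China Ser. A \textbf{37} (1994), 1--14.

\bibitem{FWY}
J.~Fan, M.~Wang and X.~Yang,
\emph{Optimal first eigenvalue estimates for positive holomorphic
sectional curvature},
arXiv:2611.30482.

\bibitem{Klartag}
B.~Klartag,
\emph{Needle decompositions in Riemannian geometry},
Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180. Statement numbers
refer to arXiv:1408.6322.

\bibitem{KLZ}
S.~Kong, P.~Li and D.~Zhou,
\emph{Spectrum of the Laplacian on quaternionic K\"ahler manifolds},
J. Differential Geom. \textbf{78} (2008), 295--332.

\bibitem{Kroger}
P.~Kr\"oger,
\emph{On the spectral gap for compact manifolds},
J. Differential Geom. \textbf{36} (1992), 315--330.

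\bibitem{LW}
X.~Li and K.~Wang,
\emph{Lower bounds for the first eigenvalue of the Laplacian on
K\"ahler manifolds},
Trans. Amer. Math. Soc. \textbf{374} (2021), 8081--8099.

\bibitem{LWq}
X.~Li and K.~Wang,
\emph{Eigenvalue estimates on quaternion-K\"ahler manifolds},
arXiv:2105.06303.

\bibitem{NV}
A.~Naber and D.~Valtorta,
\emph{Sharp estimates on the first eigenvalue of the $p$-Laplacian
with negative Ricci lower bound},
Math. Z. \textbf{277} (2014), 867--891.

\bibitem{NZ}
L.~Ni and F.~Zheng,
\emph{Comparison and vanishing theorems for K\"ahler manifolds},
Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper
No.~151.

\bibitem{RS}
B.~Rutkowski and S.~Seto,
\emph{Explicit lower bound of the first eigenvalue of the Laplacian on
K\"ahler manifolds},
arXiv:2207.10966.

\bibitem{Tolksdorf}
P.~Tolksdorf,
\emph{Regularity for a more general class of quasilinear elliptic
equations},
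J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Tsukamoto}
Y.~Tsukamoto,
\emph{On K\"ahlerian manifolds with positive holomorphic sectional
curvature},
Proc. Japan Acad. \textbf{33} (1957), 333--335.

\bibitem{Valtorta}
D.~Valtorta,
\emph{Sharp estimate on the first eigenvalue of the $p$-Laplacian},
Nonlinear Anal. \textbf{75} (2012), 4974--4994.

\bibitem{WZ}
K.~Wang and S.~Zhang,
\emph{Lower bounds for the first eigenvalue of $p$-Laplacian on
K\"ahler manifolds},
arXiv:2209.10713.

\bibitem{WZq}
K.~Wang and S.~Zhang,
\emph{Lower bounds for the first eigenvalue of the $p$-Laplacian on
quaternionic K\"ahler manifolds},
arXiv:2401.10505.

\bibitem{ZY}
J.-Q.~Zhong and H.-C.~Yang,
\emph{On the estimate of the first eigenvalue of a compact Riemannian
manifold},
Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

\end{thebibliography}

\end{document}
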